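\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\title{A Constant-Factor Approximation for Minimum Common\\ String Partition with Two Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}[1]{\lVert #1\rVert}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
Minimum Common String Partition asks us to cut a string $X$ of length $n$ into as few blocks
as possible, so that the blocks have disjoint occurrences in a given permutation $Y$ of $X$.
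It is the minimisation counterpart of Maximum Duo-Preservation String Mapping, and it captures
the number of substring moves separating the two strings up to a constant factor.

The problem is APX-hard, and to our knowledge the best published approximation ratio is
$O(\log n\log^* n)$, due to Cormode and Muthukrishnan [SODA 2002]. We show that the dependence
on $n$ disappears as soon as the blocks may be taken from \emph{two} copies of $Y$. We give a
deterministic polynomial-time algorithm that uses $O(\OPT)$ blocks, where $\OPT$ is the optimum
for a single copy. For every fixed $\eps>0$, it can also ensure that at most $\eps n$ positions of
$Y$ are used twice. This follows from a general theorem: the natural linear program can be rounded
with a constant loss whenever it leaves a constant fraction of every position of $Y$ unused.
Along the way, we obtain $(1+\eps)\OPT$ blocks with $O(\eps^{-3})$ copies.
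\end{abstract}

\section{Introduction}

Genomes and documents often change by having long fragments moved around. It is therefore natural
to compare two strings by asking how few fragments suffice to assemble one from the other.
In the Minimum Common String Partition problem (MCSP), the input is a string $X$ of length $n$
and a permutation $Y$ of $X$. We look for a partition of $X$ into the least number $\OPT$ of blocks
that can be placed on pairwise disjoint occurrences in $Y$. If $d$ is the least number of substring
moves turning $Y$ into $X$, then $d+1\le\OPT\le 3d+1$, so MCSP is the combinatorial core of
edit distance with moves~\cite{ShapiraStorer,CM}.

Goldstein et al.~\cite{GKZ} proved that MCSP is APX-hard, even if every letter occurs at most twice.
Chrobak et al.~\cite{CKS} placed the ratio of the greedy algorithm between $\Omega(n^{0.43})$ and
$O(n^{0.69})$, and Kolman and Wale\'n~\cite{KW} gave an $O(k)$-approximation for strings in which every
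letter occurs at most $k$ times. For general strings, we are not aware of a published ratio better than the
$O(\log n\log^* n)$ of Cormode and Muthukrishnan~\cite{CM}.

Constant ratios have been obtained by changing the problem in one of two ways. The first is to change
the objective. In Maximum Duo-Preservation String Mapping (MPSM), introduced by Chen et al.~\cite{Chen},
one maximises $n$ minus the number of blocks. Dudek, Gawrychowski and
Ostropolski-Nalewaja~\cite{DGO} gave a $(2+\eps)$-approximation for MPSM. As they note, such guarantees
do not carry over to MCSP. Indeed, a 2-approximation for MPSM may return about $n/2$ blocks when three suffice.

The second way is to let the blocks overlap in $Y$ without any restriction. Then greedy parsing is optimal, and
related block edit distances can be computed exactly or within a constant factor~\cite{LT,EMS}.
However, unrestricted reuse ignores how often a substring occurs. For
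$X=(\mathtt{ab})^{t^2}$ and $Y=(\mathtt{ab})^{t}\mathtt{a}^{t^2-t}\mathtt{b}^{t^2-t}$ it allows a solution
with $t$ blocks, while $\Omega(t^2)$ blocks are necessary if every position of $Y$ can be used only a constant
number of times.

We keep the objective and relax disjointness by a single unit. Our main result
(Theorem~\ref{th:two}) is a deterministic polynomial-time algorithm that partitions $X$ into $O(\OPT)$ blocks
and places them in $Y$ so that no position is used more than twice. For any fixed $\eps>0$, all but $\eps n$
positions can be made to be used at most once. If every position may be used $O(\eps^{-3})$ times, then
$(1+\eps)\OPT$ blocks suffice (Theorem~\ref{th:scheme}). These are bicriteria guarantees: the output
is compared with the best common partition, but need not be a common partition itself.
We do not improve the ratio for MCSP with a single copy, nor the ratio for MPSM.

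We round the linear relaxation of the integer program of Blum et al.~\cite{BLD}. If the blocks of $X$ were fixed in advance,
we would have to pick one interval of $Y$ for each of them while keeping the overlaps shallow. Randomised rounding~\cite{RT}
loses a factor $O(\log n/\log\log n)$ here, and for general families of intervals Chuzhoy and Naor~\cite{CN} showed
that a constant factor is unattainable under a standard complexity assumption. The trouble is that one long interval
may compete with many short ones. Our first step removes this obstacle with $O(\OPT)$ extra cuts, even though every cut
creates new competitors. This already solves instances in which only a small fraction of every position of $Y$
is in demand. The second step reduces any instance with some spare room to that case. We fix a maximal matching of letters
that consists of few blocks, and reroute the remaining demand along alternating paths. This essentially squares the fraction in demand.

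Several ingredients are borrowed. Grouping fractional weight into slots follows Shmoys and Tardos~\cite{ST}, and separating the
slots by two successive matchings follows Alon~\cite{Alon}. The last step in Section~\ref{se:scheme} is the argument of Beck and
Fiala~\cite{BF} and Karp et al.~\cite{Karp}. The use of alternating paths is close in spirit to constructions of
measurable matchings~\cite{LN,BKS}, where, however, the number of pieces is not what is being bounded.
Apart from textbook facts about linear programs, flows and colouring intervals, everything we need is proved below.

\section{Preliminaries}

Unless we speak of $\OPT$, the strings $X$ and $Y$ are arbitrary and may have different lengths. We describe solutions by
matrices whose rows are positions of $X$ and whose columns are positions of $Y$. To avoid boundary cases, all matrices are
indexed by $\mathbb{Z}\times\mathbb{Z}$, and differ from the zero matrix or from the identity $I$ in finitely many entries.

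\paragraph{Definitions.}
A \emph{plan} is a non-negative matrix $M$ such that $M(i,j)>0$ only if $i$ is a position of $X$, $j$ is a position of $Y$,
and $X[i]=Y[j]$. It \emph{covers} a set $A$ if the rows in $A$ sum to 1 and all other rows are zero.
We write $\row(M)$ and $\col(M)$ for the largest row sum and the largest column sum, and call $\col(M)$ the \emph{load} of $M$.
A plan \emph{uses} its non-zero columns. A \emph{matching} is an integral plan with all row and column sums at most 1.
A \emph{streak} is a matching whose non-zero entries are $(i,j),(i+1,j+1),\ldots,(i+\ell,j+\ell)$ for some $\ell\ge0$.
It identifies an interval of $X$ with an interval of $Y$ spelling the same string. The name comes from~\cite{DGO},
but our streaks consist of letters instead of duos.

For any matrix $M$, let $M^{\downarrow}(i,j)=M(i-1,j-1)$ and $\partial M=M-M^{\downarrow}$. The \emph{cost} of $M$ is
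\[
\cost{M}=\frac12\sum_{i,j}|\partial M(i,j)|.
\]
The entries of $\partial M$ sum to zero, so $\cost{M}$ is also the sum of the positive ones. Cost satisfies the triangle inequality,
and a streak has cost 1. We write $x_+=\max(x,0)$, and $f(Z)=\sum_{z\in Z}f(z)$ for a function $f$ and a set $Z$.

\begin{lemma}\label{le:streaks}
Every plan $M$ can be written, in polynomial time, as a non-negative combination of streaks with total weight $\cost{M}$.
If $M$ is integral, then so are the weights.
\end{lemma}

\begin{proof}
Fix a diagonal and let $f(i)=M(i,i+d)$. For every $\tau>0$, split $\{i: f(i)\ge\tau\}$ into maximal intervals, each of which
defines a streak. Integrating these streaks over $\tau$ gives back $f$. An interval starts at $i$ exactly when $f(i-1)<\tau\le f(i)$,
so the total weight is $\sum_i (f(i)-f(i-1))_+$. The intervals change only when $\tau$ passes a value of $f$, which gives the remaining claims.
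\end{proof}

Thus an integral plan $M$ that covers all positions of $X$ and has load at most $c$ is a partition of $X$ into $\cost{M}$ blocks,
placed in $Y$ so that every position is used at most $c$ times. Intervals that cover every point at most $c$ times can be split into
$c$ families of disjoint intervals, so this is the same as cutting the blocks out of $c$ copies of $Y$. For an instance of MCSP,
let $\LP$ be the least cost of a plan that covers all positions of $X$ and has load at most 1. Such a plan can be found by
linear programming, and $\LP\le\OPT$.

We will compose plans, so we need to know how cost behaves under multiplication.

\begin{lemma}\label{le:product}
For non-negative matrices $P$ and $Q$, we have $\partial(PQ)=(\partial P)Q+P^{\downarrow}(\partial Q)$ and
$\cost{PQ}\le\cost{P}\cdot\row(Q)+\col(P)\cdot\cost{Q}$.
\end{lemma}

\begin{proof}
The identity follows from $(PQ)^{\downarrow}=P^{\downarrow}Q^{\downarrow}$. Multiplying a matrix by $Q$ on the right increases the sum
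of absolute values of its entries by a factor of at most $\row(Q)$. Multiplying it by $P^{\downarrow}$ on the left increases this sum by a factor
of at most $\col(P)$.
\end{proof}

For a finite set $V$, let $D_V$ be the diagonal matrix with ones at the elements of $V$. Then $\cost{D_V}=\cost{I-D_V}$ is the number
of maximal intervals of $V$. In particular, if a matching $Q$ has non-zero rows $V$ and non-zero columns $U$, then
$\cost{D_V},\cost{D_U}\le\cost{Q}$.

\section{Splitting Algorithm}\label{se:split}

Fix a plan $M$ that covers $A$ and has load at most $\lambda$, where $\lambda>0$. We want to partition $A$ into intervals, called \emph{windows},
so that every window interacts with only a bounded amount of the rest of the plan. For a window $W$, let $W^\circ$ be $W$ without
its first position.

Imagine cutting all streaks of $M$ at the boundaries of the windows. The weight of the streaks that then start at $(i,j)$ is
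\[
s(i,j)=\begin{cases}
M(i,j) & \text{if $i$ is the first position of a window,}\\
(\partial M(i,j))_+ & \text{otherwise.}
\end{cases}
\]
We take this as the definition of $s$, and let
\[
S=\sum_{i,j}s(i,j),\qquad \sigma(i)=\sum_j(\partial M(i,j))_+,\qquad
\mu(j)=\sum_i s(i,j),\qquad p(i)=\sum_j M(i,j)\mu(j).
\]
We call $p(i)$ the \emph{pressure} on $i$. It is the average weight of the streaks starting at the place where $i$ is sent.
Note that $\sigma$ does not depend on the windows, while $S$, $\mu$ and $p$ do. We always have
\begin{equation}\label{eq:totals}
\sum_i\sigma(i)=\cost{M}\qquad\text{and}\qquad \sum_i p(i)\le\lambda\sum_j\mu(j)=\lambda S.
\end{equation}
Every window contributes at least 1 to $S$, so there are at most $S$ windows.

To \emph{split} a window $[a,b]$ at $i$, where $a<i\le b$, is to replace it by $[a,i-1]$ and $[i,b]$.
We keep splitting until $\sigma$ and $p$ are small inside every window. See Algorithm~\ref{alg:split}.

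\begin{algorithm}[H]
\begin{algorithmic}[1]
\Function{Split}{$M,\lambda,\theta,L$}
  \State let the windows be the maximal intervals of $A$
  \While{some window $W=[a,b]$ has $\sigma(W^\circ)>\theta$}
    \State split $W$ at the smallest $i$ such that $\sigma([a+1,i])>\theta$
  \EndWhile
  \While{some window $W=[a,b]$ has $p(W^\circ)>L\lambda$} \Comment{$p$ is recomputed every time}
    \State split $W$ at the smallest $i$ such that $p([a+1,i])\ge p(W^\circ)/2$
  \EndWhile
  \State \Return the windows
\EndFunction
\end{algorithmic}
\caption{Splitting until the pressure is bounded.}
\label{alg:split}
\end{algorithm}

Every position is split at most once, so the algorithm takes polynomial time. A split may raise the pressure on other
windows and force further splits. We now show that this chain reaction dies out.

\begin{lemma}\label{le:split}
Let $\theta>0$ and $L>4$. When \textsc{Split} terminates, every window $W$ satisfies $\sigma(W^\circ)\le\theta$ and
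$p(W^\circ)\le L\lambda$, and
\[
S\le\frac{1+1/\theta}{1-4/L}\cdot\cost{M}.
\]
\end{lemma}

\begin{proof}
The first loop establishes the bound on $\sigma$, which later splits preserve, and the second loop establishes the bound on $p$.

Initially $S=\cost{M}$, because the row preceding a maximal interval of $A$ is zero. A split at $i$ replaces row $i$ of $s$
by row $i$ of $M$. This decreases no entry and increases $S$ by at most 1. In particular, the pressure on a position never decreases.

The intervals $[a+1,i]$ found by the first loop are disjoint, so by~\eqref{eq:totals} it makes at most $\cost{M}/\theta$ splits.
Suppose that the second loop makes $t$ splits. Call $[a,b+1]$ the \emph{extension} of a window $[a,b]$. The second loop splits at a weighted
median, so the extensions of both new windows have pressure at least $L\lambda/2$, and this remains true later.
At least $t$ of the final windows were created by the second loop, and every position belongs to at most two extensions of final windows.
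By~\eqref{eq:totals}, the final value of $S$ satisfies $t\cdot L\lambda/2\le2\lambda S$. Therefore
\[
S\le\cost{M}+\cost{M}/\theta+t\le(1+1/\theta)\cost{M}+4S/L,
\]
and the claim follows by rearranging.
\end{proof}

\section{Algorithm for Small Load}\label{se:small}

If the load is small enough, we can place every window in one piece, with no overlaps at all.

\begin{lemma}\label{le:small}
Given a plan $M$ that covers $A$ and has load at most $1/528$, we can find in polynomial time a matching that covers $A$,
is contained in the support of $M$, and has cost at most $6\cost{M}$.
\end{lemma}

\begin{proof}
Let $\lambda=1/528$ and run \textsc{Split} with $\theta=1/2$ and $L=8$. By Lemma~\ref{le:split}, there are at most $6\cost{M}$ windows.
It is enough to choose one streak for every window so that the chosen streaks are disjoint in $Y$.

\emph{Options.} For a window $W=[a,b]$ and an integer $d$, let $z(W,d)=\min_{i\in W}M(i,i+d)$. If $z(W,d)>0$, we call $(W,d)$ an
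\emph{option} of $W$. Its interval is $[a+d,b+d]$ and it starts at $a+d$. We have
\[
z(W,d)\ge M(a,a+d)-\sum_{i\in W^\circ}(-\partial M(i,i+d))_+.
\]
For $i\in W^\circ$, rows $i-1$ and $i$ of $M$ both sum to 1, so the negative entries in row $i$ of $\partial M$ sum to $-\sigma(i)$.
Summing over $d$, we get $\sum_d z(W,d)\ge1-\sigma(W^\circ)\ge1/2$. Moreover,
\[
\sum_d z(W,d)\,\mu([a+d+1,b+d])\le\sum_{i\in W^\circ}\sum_d M(i,i+d)\mu(i+d)=p(W^\circ)\le8\lambda.
\]
Discard the options with $\mu([a+d+1,b+d])>32\lambda$. Their total weight is at most $1/4$, so weight at least $1/4$ remains.
Rescale the remaining weights so that they sum to 1 for every window. This multiplies them by at most 4.

The options starting at a position $j$ now have total weight at most $4\sum_a M(a,j)$, where $a$ ranges over the first positions
of windows. This is at most $4\min(\lambda,\mu(j))$. Hence, for every remaining option $e$,
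\begin{equation}\label{eq:light}
\text{the options starting in the interval of $e$ have total weight at most } 4\lambda+4\cdot32\lambda=\tfrac14.
\end{equation}

\emph{Slots.} Sort all remaining options by their starting positions, breaking ties arbitrarily. Lay them out in this order on
$[0,\infty)$ as consecutive segments whose lengths are their weights. For $t=0,1,2,\ldots$, let slot $t$ be $[t/4,(t+1)/4)$.
An option \emph{meets} a slot if its segment shares a positive length with it.

Suppose that $e$ precedes $e'$ and their intervals in $Y$ intersect. Then $e$, $e'$ and all options between them start in the interval of $e$.
By~\eqref{eq:light}, their segments together have length at most $1/4$. Consequently, options that meet slots $t$ and $t'$ with $|t-t'|\ge2$
have disjoint intervals. It remains to give every window a slot met by one of its options, so that these slots are distinct
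and no two of them are adjacent.

\emph{Two matchings.} First group the slots into pairs $\{2t,2t+1\}$. Let every window send to every pair twice the length that its
segments occupy there. Every window sends 2 and every pair receives at most 1. By integrality of flows, we can give every window two pairs to which it
sends a positive amount, so that no pair is given out twice. In each of its two pairs, the window marks one slot met by one of its options.

Now group the slots into pairs $\{2t-1,2t\}$, and let every window send $1/2$ for each of its marked slots to the pair containing that slot.
No slot is marked twice, so every pair receives at most 1. Again by integrality, every window can keep one of its marked slots so that
no two kept slots are in the same pair. Any two adjacent slots form a pair in one of the two groupings, so no two kept slots are adjacent.
\end{proof}

\section{\texorpdfstring{$(1+\eps)$}{(1+eps)}-approximation with Constant Load}\label{se:scheme}

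Next we use longer windows, so that splitting is almost free. The following lemma has two uses. For $m=1$ it gives a near-optimal number of blocks.
For large $m$, the plan $R/m$ has almost the same load as $M$, but only a bounded number of non-zero entries in every row and column.

\begin{lemma}\label{le:additive}
Let $M$ be a plan that covers $A$ and has load at most $\lambda\le1$. Let $0<\eta\le1/8$ and let $m\ge1$ be an integer. In polynomial time
we can find an integral plan $R$, contained in the support of $M$, such that $R/m$ covers $A$,
\[
\cost{R}\le(1+4\eta)\,m\cost{M}\qquad\text{and}\qquad\col(R)\le(\lambda+3\eta)\,m+16/\eta^3.
\]
\end{lemma}

\begin{proof}
Run $\textsc{Split}(M,1,1/\eta,4/\eta)$. By Lemma~\ref{le:split}, we have $S\le\frac{1+\eta}{1-\eta}\cost{M}$, and every window $W$ satisfies
$\sigma(W^\circ)\le1/\eta$ and $p(W^\circ)\le4/\eta$.

\emph{Layouts.} A \emph{layout} of $W$ is an integral plan covering $W$. By its streaks we mean its maximal streaks, so a layout $T$ has
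$\cost{T}$ of them. We write the rows of $M$ in $W$ as a convex combination of layouts. Consider a unit flow that visits these rows in order and
passes $M(i,j)$ units through the node $(i,j)$. Between rows $i-1$ and $i$, send $\min(M(i-1,j-1),M(i,j))$ units along every diagonal arc
from $(i-1,j-1)$ to $(i,j)$, and route the remaining amounts arbitrarily. This is possible as both rows sum to 1.
The remaining amounts use no diagonal arc, because one end of every such arc is exhausted. Decompose the flow into polynomially many paths.
Every path is a layout $T$ with some weight $x_T$, and the layouts in which a streak starts at $(i,j)$ have total weight exactly $s(i,j)$.
In particular, $\sum_T x_T\cost{T}=S$, where the sum is over the layouts of all windows.

\emph{Cells.} Partition $Y$ from left to right into intervals called \emph{cells}. Make every cell $[u,v]$ as long as possible
subject to $\mu([u+1,v])\le\eta$. Let $a_T(Z)$ be the number of streaks of $T$ that intersect a cell $Z$. Such a streak either contains the first
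position of $Z$ or starts at a later position of $Z$, so
\begin{equation}\label{eq:cell}
\sum_T x_T\,a_T(Z)\le\lambda+\eta.
\end{equation}
Every cell $[u,v]$ but the last has $\mu([u+1,v+1])>\eta$, and these intervals are disjoint. If a streak occupies $[j,j']$ in $Y$ and intersects $q$
cells, then $[j+1,j']$ contains at least $q-2$ of these intervals. Thus $q\le2+\mu([j+1,j'])/\eta$. Call $\sum_Z a_T(Z)$ the \emph{size} of $T$.
The average size of a layout of $W$, with weights $x_T$, is at most
\[
2(1+\sigma(W^\circ))+p(W^\circ)/\eta\le2+2/\eta+4/\eta^2\le8/\eta^2.
\]
Discard the layouts of size larger than $\Delta=8/\eta^3$. Every window loses weight at most $\eta$. Rescale the remaining weights so that they sum to $m$
for every window, and call them $y_T$. Then $y_T\le m x_T/(1-\eta)$.

\emph{Rounding.} Let $F$ be the set of layouts with non-integral $y_T$, and suppose that it is non-empty. Call a cell $Z$ \emph{active} if
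$\sum_{T\in F}a_T(Z)>2\Delta$. All sizes are at most $\Delta$, so there are fewer than $|F|/2$ active cells. A window with a layout in $F$ has at least two of them,
so there are at most $|F|/2$ such windows. Hence some non-zero direction, supported on $F$, preserves the total weight of every window and
the sum $\sum_T y_T a_T(Z)$ of every active cell. Choose its sign so that $\sum_T y_T\cost{T}$ does not increase, and move until one more
variable becomes integral. Repeat until $F$ is empty. Every step multiplies the common denominator of the variables by an integer of polynomial length,
so this takes polynomial time.

Every variable stays between the floor and the ceiling of its initial value. The sum of a cell is constant while the cell is active, and afterwards
grows by at most $2\Delta$ in total. Let $R=\sum_T y_T T$ for the final values $y_T$. Then $R/m$ covers $A$, and by~\eqref{eq:cell}
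\[
\cost{R}\le\frac{mS}{1-\eta}\le\frac{1+\eta}{(1-\eta)^2}\,m\cost{M},\qquad
\col(R)\le\frac{\lambda+\eta}{1-\eta}\,m+2\Delta.
\]
For $\eta\le1/8$ and $\lambda\le1$, these imply the claimed bounds.
\end{proof}

Applying the lemma to an optimal solution of the linear program, with $m=1$ and $\eta=\eps/4$, gives the following.

\begin{theorem}\label{th:scheme}
Given an instance of MCSP and $0<\eps\le1/2$, we can deterministically and in polynomial time partition $X$ into at most
$(1+\eps)\LP\le(1+\eps)\OPT$ blocks, and place them in $Y$ so that every position is used $O(\eps^{-3})$ times.
\end{theorem}

\section{Constant-Factor Approximation with Two Copies}

Spreading an optimal fractional solution evenly over two copies of $Y$ gives load $1/2$, whereas Lemma~\ref{le:small} requires $1/528$.
We close this gap in rounds. Every round permanently matches some positions and leaves a plan of smaller load for the others.
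So far we have never left the support of the given plan. Now we will, using the transitivity of equality of letters.

\paragraph{A maximal matching with few streaks.}
We say that a matching with non-zero rows $V$ and non-zero columns $U$ \emph{blocks} a plan $R$ if $R(i,j)>0$ implies $i\in V$ or $j\in U$.

\begin{lemma}\label{le:maximal}
Let $R$ be an integral plan with all row and column sums at most $k$. In polynomial time we can find a matching $Q$ that is contained in the
support of $R$, blocks $R$, and has $\cost{Q}\le3k^2\cost{R}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:streaks}, $R$ is a sum of $K=\cost{R}$ streaks. Colour them with $k$ colours so that streaks of the same colour are disjoint in $X$,
and separately do the same for $Y$. The pairs of colours divide the streaks into $k^2$ classes, and the sum of every class is a matching.
Start with $Q=0$ and process the streaks one at a time, class by class. From every streak, add to $Q$ all pairs $(i,j)$ with $i\notin V$ and $j\notin U$,
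where $V$ and $U$ are the current non-zero rows and columns of $Q$. The resulting matching blocks $R$.

Let $\phi=\cost{D_V}+\cost{D_U}$ be the total number of maximal intervals of $V$ and $U$. The pairs added from one streak form some number of maximal fragments.
Adding a fragment increases $\phi$ by 2, less 1 for every place where it touches $V$ or $U$. If an end of the fragment is not an end of the streak,
then the next pair of the streak in that direction has its row in $V$ or its column in $U$, so the fragment touches one of them at this end.
Hence a whole streak increases $\phi$ by at most 2, and $\phi\le2K$ at all times.

A class with sum $C$ adds the matching $(I-D_V)\,C\,(I-D_U)$, where $V$ and $U$ are taken just before the class is processed. By Lemma~\ref{le:product},
its cost is at most $\cost{C}+\phi$. Summing over all classes gives $\cost{Q}\le K+k^2\cdot2K\le3k^2K$.
\end{proof}

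\paragraph{Rerouting.}
After fixing $Q$, an unmatched position of $X$ may still send weight to a position $j$ that is now taken. The partner of $j$ in $Q$ carries the
same letter and no longer needs its own share of $Y$, so we forward the weight there.

\begin{lemma}\label{le:reroute}
Let $M$ be a plan that covers $A$ and has load at most $\lambda\le1$. Let $Q$ be a matching with non-zero rows $V\subseteq A$ and non-zero columns $U$.
In polynomial time we can find a plan $M'$ such that:
\begin{enumerate}
\item $M'$ covers $A\setminus V$, and uses only columns that are used by $M$ and are not in $U$,
\item the load of $M'$ is at most $\lambda$, and at most $\lambda^2$ if $Q$ blocks $M$,
\item $\cost{M'}\le2\cost{M}+3\cost{Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following random walk. From a position $i\in A$ it moves to a position $j$ of $Y$ with probability $M(i,j)$. If $j\notin U$, it stops.
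Otherwise, it continues from the partner of $j$ in $Q$. Define
\[
N=(I-D_V)M,\qquad P=Q^{\top}M,\qquad E=I-D_U,\qquad H=\sum_{r\ge0}NP^r,\qquad M'=HE.
\]
For $i\in A\setminus V$, the entry $H(i,j)$ is the expected number of visits to $j$ by the walk started at $i$, and $M'(i,j)$ is the probability that it
stops at $j$. The other rows are zero.

We first bound the column sums. Let $h_t$ be the row vector of column sums of $\sum_{r<t}NP^r$, so $h_0=0$. Then $h_{t+1}=f_tM$, where $f_t(i)=1$ for $i\notin V$,
and $f_t(i)=h_t(j)$ for $i\in V$ with partner $j$. If all entries of $h_t$ are at most $\lambda\le1$, then those of $f_t$ are at most 1, so those of $h_{t+1}$ are
at most $\lambda$. By induction, the series defining $H$ converges and $\col(M')\le\col(H)\le\lambda$. If $Q$ blocks $M$ and $j\notin U$, then $M(i,j)>0$ only for
$i\in V$, and there $f_t(i)\le\lambda$. Thus $h_{t+1}(j)\le\lambda^2$, which proves the second property.

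The entries of $H$ have a finite sum, so a walk started in $A\setminus V$ stops with probability 1. All positions that it visits carry the same letter, and it
enters only columns used by $M$. Hence $M'$ is a plan with the first property. Its entries are absorption probabilities of a finite Markov chain, and can be
computed by solving a linear system.

For the third property, repeated use of the identity from Lemma~\ref{le:product} gives
\[
\partial(NP^rE)=(\partial N)P^rE+\sum_{a+b=r-1}(NP^a)^{\downarrow}(\partial P)P^bE+(NP^r)^{\downarrow}(\partial E).
\]
Let $G=\sum_{b\ge0}P^bE$. The entry $G(j,j')$ is the probability that a walk currently at $j$ stops at $j'$, so $\row(G)\le1$.
Taking absolute values entrywise and summing over $r$, we obtain
\[
|\partial M'|\le|\partial N|\,G+H^{\downarrow}\,|\partial P|\,G+H^{\downarrow}\,|\partial E|.
\]
Since $\col(H)\le1$ and $\row(G)\le1$, it follows that $\cost{M'}\le\cost{N}+\cost{P}+\cost{E}$. By Lemma~\ref{le:product}, both $\cost{N}$ and $\cost{P}$
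are at most $\cost{M}+\cost{Q}$. Finally, $\cost{E}=\cost{D_U}\le\cost{Q}$.
\end{proof}

\paragraph{Reducing the load.}
One round makes the plan sparse, blocks it with a matching, and reroutes what is left. See Algorithm~\ref{alg:slack}.
We assume throughout that $\eps$ is rational.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Function{RoundWithSlack}{$M,\eps$}
  \State $\mathit{ALG}:=0$, \ $\lambda:=1-\eps$
  \While{$\lambda>1/528$}
    \State $\eta:=\lambda(1-\lambda)/16$, \ $m:=\lceil16/\eta^4\rceil$
    \State $R:=$ the integral plan from Lemma~\ref{le:additive} for $M,\lambda,\eta,m$
    \State $Q:=$ the matching from Lemma~\ref{le:maximal} for $R$
    \State $\mathit{ALG}:=\mathit{ALG}+Q$
    \State $M:=$ the plan from Lemma~\ref{le:reroute} for $R/m$ and $Q$
    \State $\lambda:=\lambda(1+\lambda)/2$
  \EndWhile
  \State \Return $\mathit{ALG}$ plus the matching from Lemma~\ref{le:small} for $M$
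\EndFunction
\end{algorithmic}
\caption{Rounding a plan of load at most $1-\eps$.}
\label{alg:slack}
\end{algorithm}

\begin{theorem}\label{th:slack}
Fix $0<\eps\le1/2$. Given arbitrary strings $X,Y$ and a plan $M$ that covers $A$ and has load at most $1-\eps$, we can deterministically and in
polynomial time find a matching that covers $A$, uses only columns used by $M$, and has cost at most $(1/\eps)^{O(\log(1/\eps))}\cost{M}$.
\end{theorem}

\begin{proof}
We claim that the following holds before and after every round of \textsc{RoundWithSlack}. First, $\mathit{ALG}$ is a matching. Second, $M$ covers exactly the positions of $A$ not matched by
$\mathit{ALG}$, and has load at most $\lambda$. Third, $M$ and $\mathit{ALG}$ use disjoint sets of columns, all of which are used by the input plan.

Consider one round and let $\delta=1-\lambda$. We have $\eta\le1/64$ and $16/(m\eta^3)\le\eta$, so by Lemma~\ref{le:additive} the load of $R/m$ is at most
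$\lambda+4\eta=\lambda(1+\delta/4)\le1$. The matching $Q$ blocks $R/m$, so by Lemma~\ref{le:reroute} the new plan has load at most
\[
\lambda^2(1+\delta/4)^2=\lambda(1-\delta)(1+\delta/4)^2\le\lambda(1-\delta/2)=\lambda(1+\lambda)/2.
\]
The rest of the claim follows from the first property in Lemma~\ref{le:reroute}, because $Q$ and $R$ are contained in the support of $M$.
When the loop ends, Lemma~\ref{le:small} applies, and the algorithm returns a matching that covers $A$ and uses only the allowed columns.

One round multiplies $\lambda/(1-\lambda)$ by $(1+\lambda)/(2+\lambda)\le2/3$. This quantity is initially less than $1/\eps$, and the loop ends when it is at most $1/527$.
So there are $O(\log(1/\eps))$ rounds, and for fixed $\eps$ the running time is polynomial. In every round $\eta\ge\eps/(16\cdot528)$, so $m=O(\eps^{-4})$.
All row and column sums of $R$ are at most $m$, and $\cost{R}\le2m\cost{M}$. By Lemmas~\ref{le:maximal} and~\ref{le:reroute}, we have $\cost{Q}\le6m^3\cost{M}$,
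and the new plan has cost at most $22m^3\cost{M}$. Hence one round multiplies $\cost{\mathit{ALG}}+\cost{M}$ by $O(\eps^{-12})$, and the last line loses a further factor of at most 6.
\end{proof}

\paragraph{Using the second copy sparingly.}
Theorem~\ref{th:slack} with $\eps=1/2$ already gives $O(\OPT)$ blocks from two copies of $Y$. To limit the number of positions used twice, we first match most of $X$ within
a single copy.

\begin{theorem}\label{th:two}
Fix $0<\eps\le1/2$. Given an instance of MCSP, we can deterministically and in polynomial time partition $X$ into at most
$(1/\eps)^{O(1)}\LP\le(1/\eps)^{O(1)}\OPT$ blocks, and place them in $Y$ so that every position is used at most twice and at most $\eps n$ positions are used twice.
\end{theorem}

\begin{proof}
Start with an optimal solution $M$ of the linear program. We maintain that $M$ has load at most 1, covers the set $A$ of unmatched positions of $X$,
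and uses no position of $Y$ that has already been matched.

Apply Lemma~\ref{le:additive} with $\eta=1/8$ and $m=16/\eta^4$. This gives an integral plan $R$ with row sums $m$ on $A$ and load at most $2m$. Let $Q$ be the
matching from Lemma~\ref{le:maximal}, with non-zero rows $V$ and non-zero columns $U$. Since $Q$ blocks $R$, summing all entries of $R$ gives $m|A|\le m|V|+2m|U|=3m|V|$.
Add $Q$ to the solution, and replace $M$ by the plan from Lemma~\ref{le:reroute} for $M$ and $Q$. This preserves the invariant and shrinks $A$ by at least a third.
The costs of $Q$ and of the new plan exceed the old $\cost{M}$ by at most an absolute constant factor. After $\lceil\log_{3/2}(1/\eps)\rceil$ repetitions we have $|A|\le\eps n$,
and both the matching built so far and $M$ have cost $(1/\eps)^{O(1)}\LP$.

Now consider the string $Y\#Y$, where $\#$ is a new letter, and place $M/2$ on each of the two copies of $Y$. This plan covers $A$, has load at most $1/2$,
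and has cost at most $\cost{M}$. Theorem~\ref{th:slack} turns it into a matching of cost $O(\cost{M})$. Identifying the two copies gives an integral plan into $Y$ that covers $A$,
has load at most 2, has no larger cost, and uses only columns used by $M$. Add it to the solution. Only the positions of $Y$ used in this last step can be used twice, and there
are at most $|A|\le\eps n$ of them.
\end{proof}

\begin{corollary}
Fix $\eps>0$, and let $d\ge1$ be the least number of substring moves turning $Y$ into $X$. In polynomial time we can turn $Y$ into $X$ by $O(d)$ moves, deletions and
duplications of substrings, so that no letter is duplicated more than once, at most $\eps n$ letters are duplicated, and at most $\eps n$ letters are deleted.
\end{corollary}

\begin{proof}
We may assume that $\eps\le1/2$. A move makes at most three cuts, so $\OPT\le3d+1$ and Theorem~\ref{th:two} gives $O(d)$ blocks. Their ends divide $Y$ into $O(d)$ segments, each used zero times, once or twice.
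Delete the unused segments and duplicate those used twice. As $|X|=|Y|$, the two kinds have the same total length, which is at most $\eps n$.
The string $X$ is a concatenation of the resulting $O(d)$ segments in some order, which can be reached with one move per segment.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon}
Noga Alon.
\newblock The strong chromatic number of a graph.
\newblock {\em Random Struct. Algorithms}, 3(1):1--7, 1992.

\bibitem{BF}
J\'ozsef Beck and Tibor Fiala.
\newblock ``Integer-making'' theorems.
\newblock {\em Discrete Appl. Math.}, 3(1):1--8, 1981.

\bibitem{BLD}
Christian Blum, Jos\'e~A. Lozano, and Pedro Pinacho Davidson.
\newblock Mathematical programming strategies for solving the minimum common string partition problem.
\newblock {\em European J. Oper. Res.}, 242(3):769--777, 2015.

\bibitem{BKS}
Matthew Bowen, G\'abor Kun, and Marcin Sabok.
\newblock Perfect matchings in hyperfinite graphings.
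\newblock arXiv:2106.01988, 2021.

\bibitem{Chen}
Wenbin Chen, Zhengzhang Chen, Nagiza~F. Samatova, Lingxi Peng, Jianxiong Wang, and Maobin Tang.
\newblock Solving the maximum duo-preservation string mapping problem with linear programming.
\newblock {\em Theor. Comput. Sci.}, 530:1--11, 2014.

\bibitem{CKS}
Marek Chrobak, Petr Kolman, and Ji\v{r}\'{\i} Sgall.
\newblock The greedy algorithm for the minimum common string partition problem.
\newblock {\em ACM Trans. Algorithms}, 1(2):350--366, 2005.

\bibitem{CN}
Julia Chuzhoy and Joseph Naor.
\newblock New hardness results for congestion minimization and machine scheduling.
\newblock {\em J. ACM}, 53(5):707--721, 2006.

\bibitem{CM}
Graham Cormode and S.~Muthukrishnan.
\newblock The string edit distance matching problem with moves.
\newblock {\em ACM Trans. Algorithms}, 3(1):2:1--2:19, 2007. Preliminary version in SODA 2002.

\bibitem{DGO}
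Bart{\l}omiej Dudek, Pawe{\l} Gawrychowski, and Piotr Ostropolski-Nalewaja.
\newblock A family of approximation algorithms for the maximum duo-preservation string mapping problem.
\newblock In {\em CPM}, 2017. arXiv:1702.02405.

\bibitem{EMS}
Funda Erg\"un, S.~Muthukrishnan, and S.~Cenk Sahinalp.
\newblock Comparing sequences with segment rearrangements.
\newblock In {\em FSTTCS}, pages 183--194, 2003.

\bibitem{GKZ}
Avraham Goldstein, Petr Kolman, and Jie Zheng.
\newblock Minimum common string partition problem: Hardness and approximations.
\newblock {\em Electron. J. Combin.}, 12:R50, 2005.

\bibitem{Karp}
Richard~M. Karp, F.~Thomson Leighton, Ronald~L. Rivest, Clark~D. Thompson, Umesh~V. Vazirani, and Vijay~V. Vazirani.
\newblock Global wire routing in two-dimensional arrays.
\newblock {\em Algorithmica}, 2:113--129, 1987.

\bibitem{KW}
Petr Kolman and Tomasz Wale\'n.
\newblock Reversal distance for strings with duplicates: Linear time approximation using hitting set.
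\newblock {\em Electron. J. Combin.}, 14:R50, 2007.

\bibitem{LT}
Daniel Lopresti and Andrew Tomkins.
\newblock Block edit models for approximate string matching.
\newblock {\em Theor. Comput. Sci.}, 181(1):159--179, 1997.

\bibitem{LN}
Russell Lyons and Fedor Nazarov.
\newblock Perfect matchings as IID factors on non-amenable groups.
\newblock {\em European J. Combin.}, 32(7):1115--1125, 2011.

\bibitem{RT}
Prabhakar Raghavan and Clark~D. Thompson.
\newblock Randomized rounding: A technique for provably good algorithms and algorithmic proofs.
\newblock {\em Combinatorica}, 7(4):365--374, 1987.

\bibitem{ShapiraStorer}
Dana Shapira and James~A. Storer.
\newblock Edit distance with move operations.
\newblock {\em J. Discrete Algorithms}, 5(2):380--392, 2007.

\bibitem{ST}
David~B. Shmoys and \'Eva Tardos.
\newblock An approximation algorithm for the generalized assignment problem.
\newblock {\em Math. Program.}, 62:461--474, 1993.

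\end{thebibliography}

\end{document}
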